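\documentclass[10pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\db}{\bar\partial}
\newcommand{\Ro}{\mathring{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title[Linear stability of complete K\"ahler--Einstein metrics]{Linear stability of K\"ahler--Einstein metrics on convex domains and Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linearized Einstein operator of a complete K\"ahler--Einstein metric of negative scalar curvature. We give a criterion, in terms of bounded holomorphic one-forms, for its $L^2$ kernel to vanish. The criterion needs neither a sign for the sectional curvature nor a model at infinity. We verify it, in complex dimension at least two, for every convex domain containing no complex line and for every finite-dimensional Teichm\"uller space. For convex domains in $\C^2$ we prove strict linear stability, with a spectral gap that is independent of the domain. We also exhibit strictly pseudoconvex K\"ahler--Einstein surfaces on which the kernel has arbitrarily large dimension.
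\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

By theorems of Cheng and Yau \cite{CY} and Mok and Yau \cite{MY}, every bounded pseudoconvex domain in $\C^n$ carries a unique complete K\"ahler metric with $\Ric=-g$. These form a very large supply of non-compact Einstein manifolds, and it is natural to ask whether they are stable among all Riemannian metrics, K\"ahler or not. The metrics are almost never explicit, and little is known about their curvature.

At the linear level the question concerns the \textit{Einstein operator}
\begin{equation}\label{eq:P}
Ph:=\nabla^*\nabla h-2\Ro h
\end{equation}
on symmetric 2-tensors, where $\Ro$ is the action of the curvature tensor. In the DeTurck gauge, the normalized Ricci flow linearizes to $\partial_th=-Ph$. Formulas of Koiso \cite{Koiso} show that $P\geq0$ on $L^2$ for every complete K\"ahler metric with $\Ric=-g$, so everything depends on what happens at zero. We call $g$ \textit{nondegenerate} if $P$ has no $L^2$ kernel. By the spectral theorem, this holds exactly when every $L^2$ solution of the linearized flow tends to zero. We call $g$ \textit{strictly linearly stable} if there is $\gamma>0$ such that
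\begin{equation}\label{eq:gap}
(Ph,h)\geq\gamma\|h\|^2
\end{equation}
for all compactly supported $h$. The disc has neither property, because of its square-integrable quadratic differentials, so we assume that $n\geq2$.

Earlier results are of two kinds. The first kind uses a pointwise hypothesis on the curvature, such as negative sectional curvature \cite[Section 12.H]{Besse}, or an explicit knowledge of it, as on symmetric domains \cite{CV}. The second kind concerns smoothly bounded strictly pseudoconvex domains, where the metric is asymptotically complex hyperbolic. There, nondegeneracy is the hypothesis of the deformation theorem of Roth and Biquard; see \cite{Biquard}. Matsumoto proved it for domains in Stein manifolds when $n\geq3$, and recorded the case $n=2$ as unsolved \cite{Matsumoto}. We note, however, that a sufficient condition covering that case, the vanishing of the compactly supported cohomology $H^1_c$ of the tangent bundle, is already stated by Biquard and Rollin in the introduction of \cite{BR}.

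Our subject is the problem that these results leave open: is the metric nondegenerate when the boundary is weakly pseudoconvex or not smooth? In that setting there is in general no model at infinity, no indicial operator, and no Fredholm theory. We answer the question for two standard classes of such domains, convex domains and Teichm\"uller spaces. To our knowledge the answer was not known for either class.

We now describe the contents of the paper. Throughout, $X$ is a connected complex manifold of dimension $n\geq2$, with holomorphic tangent bundle $T$ and a complete K\"ahler metric $g$ satisfying $\Ric=-g$. We say that $g$ has \textit{uniform charts} if each point is the center of a holomorphically embedded unit ball on which $g$ is equivalent to the Euclidean metric, with a constant independent of the point. We say that $g$ has a \textit{bounded primitive} if it is uniformly equivalent to a K\"ahler metric whose K\"ahler form is the differential of a bounded one-form. In Section \ref{sec:criterion} we prove the following criterion.

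\begin{prop}\label{prop:criterion}
Suppose that $g$ has uniform charts and a bounded primitive. Suppose also that there are a constant $C$ and a set $\mcl{E}$ of holomorphic one-forms on $X$ such that
\begin{enumerate}
\item[(a)] $C^{-1}|v|\leq\sup_{\eta\in\mcl{E}}|\eta(v)|\leq C|v|$ for all $v\in T$;
\item[(b)] any $n+1$ elements of $\mcl{E}$ are linearly dependent over the ring of bounded holomorphic functions on $X$.
\end{enumerate}
Then the $L^2$ Dolbeault cohomology $H^{0,1}_{(2)}(X,T)$ vanishes, and $g$ is nondegenerate.
\end{prop}

The proof contracts a harmonic $T$-valued form with each $\eta$ and solves the resulting scalar $\db$-equations. Condition (b) forces the solutions to come from a single vector field, and (a) makes this field bounded. The Bochner formula for vector fields involves only the Ricci curvature, and it shows that the field is zero.

In Section \ref{sec:convex} we verify the criterion on convex domains, using logarithmic derivatives of affine functions. In Section \ref{sec:two} we make the argument quantitative for convex domains in $\C^2$. The additional ingredient is a counting lemma in convex geometry.

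In Section \ref{sec:teich} we treat Teichm\"uller spaces. Here the forms are built from cross-ratios, which extend meromorphically across the boundary of the Bers embedding.

In Section \ref{sec:examples} we return to strictly pseudoconvex domains. The criterion gives a short proof of nondegeneracy in Stein manifolds for all $n\geq2$, including the case asked about in \cite{Matsumoto}; in view of \cite{BR} we claim no priority for that statement. We then show that nondegeneracy can fail outside Stein manifolds.

\begin{prop}\label{prop:degenerate}
For each $k\geq1$ there is a smoothly bounded strictly pseudoconvex domain in a complex surface that carries a complete K\"ahler--Einstein metric for which the $L^2$ kernel of $P$ has dimension at least $2k$.
\end{prop}

The main results are collected in the next theorem. No regularity of the boundary is assumed.

\begin{thm}\label{thm:main}
Let $n\geq2$. The complete K\"ahler--Einstein metric is nondegenerate on
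\begin{enumerate}
\item[(1)] every convex domain in $\C^n$ that contains no complex affine line;
\item[(2)] every Teichm\"uller space of complex dimension $n$, of Riemann surfaces with or without punctures.
\end{enumerate}
Moreover, there is an absolute constant $\gamma>0$ such that \eqref{eq:gap} holds on every convex domain in $\C^2$ that contains no complex affine line.
\end{thm}

Part (1) includes all bounded convex domains and all Siegel domains, hence all homogeneous bounded domains. We do not prove a spectral gap for convex domains when $n\geq3$, nor for Teichm\"uller spaces. We also do not know whether the metric is nondegenerate on every bounded pseudoconvex domain.

\section{A criterion for nondegeneracy}\label{sec:criterion}

In this section we recall the complex form of the operator $P$, collect two lemmas, and prove Proposition \ref{prop:criterion}. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product of $g$.

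\subsection{The Einstein operator}

Let $\Box=\db\db^*+\db^*\db$ act on $T$-valued forms, and let $\Delta_d$ be the Hodge Laplacian. The metric identifies $\Lambda^{0,1}\otimes T$ with $\Lambda^{0,1}\otimes\Lambda^{0,1}$, which has a symmetric part and a skew part. A real symmetric 2-tensor is the sum of a Hermitian tensor, which we regard as a real $(1,1)$-form, and an anti-Hermitian tensor, which we regard as a symmetric element of $\Lambda^{0,1}\otimes T$. Koiso's formulas \cite{Koiso}, \cite[Section 12.J]{Besse} say that the operators respect these splittings and that
\begin{equation}\label{eq:koiso}
\begin{aligned}
P&=\Delta_d+2&&\text{on Hermitian tensors},\\
P&=2\Box&&\text{on anti-Hermitian tensors},\\
2\Box&=\Delta_d+2&&\text{on the skew part }\Lambda^{0,2}\subset\Lambda^{0,1}\otimes T.
\end{aligned}
\end{equation}
Since $g$ is complete, these operators are essentially self-adjoint, and an $L^2$ solution of $\Box\alpha=0$ is closed and coclosed. Therefore, as in \cite{Matsumoto},
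\begin{equation}\label{eq:kernel}
\ker_{L^2}P\cong\mcl{H}:=\{\alpha\in L^2(\Lambda^{0,1}\otimes T)\mid\db\alpha=0,\ \db^*\alpha=0\}
\end{equation}
as real vector spaces.

On sections of $T$, the Bochner formula reads
\begin{equation}\label{eq:bochner}
2\Box\xi=\nabla^*\nabla\xi-\Ric(\xi)=\nabla^*\nabla\xi+\xi.
\end{equation}
In particular $\db$ has closed range on $L^2$ sections of $T$, and so $\mcl{H}\cong H^{0,1}_{(2)}(X,T)$.

\subsection{Scalar forms}

Gromov \cite[Theorem 1.4.A]{Gromov}, extending work of Donnelly and Fefferman \cite{DF}, proved the following estimate. If the K\"ahler form of a complete K\"ahler metric is $d\theta$ with $\theta$ bounded, then
\begin{equation}\label{eq:gromov}
\|\varphi\|\leq A_0\big(\|\db\varphi\|+\|\db^*\varphi\|\big)
\end{equation}
for all scalar $L^2$ forms $\varphi$ of degree other than $n$. Here $A_0$ depends only on $n$ and $\sup|\theta|$. Because $n\geq2$, this applies in degrees zero and one. We insert an exponential weight, in the manner of Agmon \cite{Agmon}.

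\begin{lem}\label{lem:scalar}
Suppose that $g$ has a bounded primitive. There are $A,\epsilon>0$, depending only on $n$ and the constants in this hypothesis, with the following property. Let $\tau$ be a real $\epsilon$-Lipschitz function and put $\|\varphi\|_\tau:=\|e^{-\tau}\varphi\|$.
\begin{enumerate}
\item[(i)] If $u$ is a function with $\|u\|_\tau<\infty$, then $\|u\|_\tau\leq A\|\db u\|_\tau$.
\item[(ii)] If $\beta$ is a $(0,1)$-form with $\|\beta\|_\tau+\|\db\beta\|_\tau<\infty$, then $\beta=\db u+r$, where
\[ \|u\|_\tau\leq A\|\beta\|_\tau,\qquad\|r\|_\tau\leq A\|\db\beta\|_\tau. \]
\end{enumerate}
\end{lem}

\begin{proof}
Passing to a uniformly equivalent metric changes only the constants, so we may assume \eqref{eq:gromov}. The operator $D:=e^{-\tau}\db e^{\tau}=\db+\db\tau\wedge$ differs from $\db$ by a bounded operator of norm $O(\epsilon)$. For small $\epsilon$ we obtain
\[ \|\varphi\|\leq2A_0\big(\|D\varphi\|+\|D^*\varphi\|\big) \]
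in degrees zero and one. Degree zero gives (i), and shows that $D$ has closed range on functions.

For (ii), let $Du'$ be the orthogonal projection of $\beta':=e^{-\tau}\beta$ onto that range, and put $r':=\beta'-Du'$. Then $D^*r'=0$ and $Dr'=D\beta'$. Hence $\|r'\|\leq2A_0\|D\beta'\|$, and also $\|u'\|\leq2A_0\|Du'\|\leq2A_0\|\beta'\|$. Take $u=e^\tau u'$ and $r=e^\tau r'$.
\end{proof}

\subsection{Schwarz lemmas}

We use two forms of Yau's Schwarz lemma. First, a holomorphic map from $(X,g)$ to a hyperbolic Riemann surface is Lipschitz, with an absolute constant \cite{YauSchwarz}. Second, a holomorphic map between two complete K\"ahler manifolds of the same dimension, both with $\Ric=-g$, does not increase the volume form \cite[Section 1]{MY}. The next lemma is a standard consequence; compare \cite{Frankel,Yeung}.

\begin{lem}\label{lem:charts}
Suppose that $X$ is a domain in $\C^n$ with
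\[ B(0,\rho)\subset X\subset\{\re z_j>-1\text{ for all }j\}. \]
Then $g$ is equivalent to the Euclidean metric on $B(0,\rho/2)$, with a constant depending only on $n$ and $\rho$.
\end{lem}

\begin{proof}
The first Schwarz lemma, applied to the coordinate functions, bounds the eigenvalues of $g$ from below on $B(0,\rho/2)$. The second, applied to the inclusion of $B(0,\rho)$, bounds their product from above.
\end{proof}

\subsection{Recovering a vector field}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $\alpha\in\mcl{H}$; we must show that $\alpha=0$. For $\eta\in\mcl{E}$, the scalar $(0,1)$-form $\eta(\alpha)$ is smooth and $\db$-closed, and $|\eta(\alpha)|\leq C|\alpha|$. Lemma \ref{lem:scalar} with $\tau=0$ gives a function $u_\eta$, necessarily smooth, with
\begin{equation}\label{eq:ueta}
\db u_\eta=\eta(\alpha),\qquad\|u_\eta\|\leq AC\|\alpha\|.
\end{equation}

We first construct a vector field $\xi$ such that
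\begin{equation}\label{eq:xi}
\eta(\xi)=u_\eta\qquad\text{for all }\eta\in\mcl{E}.
\end{equation}
By (a), each point has a neighborhood $U$ on which some $\eta_1,\dots,\eta_n\in\mcl{E}$ form a coframe. Define $\xi$ on $U$ by $\eta_j(\xi)=u_{\eta_j}$ for $1\leq j\leq n$. Given $\eta_0\in\mcl{E}$, condition (b) provides bounded holomorphic functions $b_j$, not all zero, with $\sum_{j=0}^nb_j\eta_j=0$ on $X$. The function $b_0$ is not identically zero, since otherwise every $b_j$ would vanish on $U$ and hence on $X$. Now $\sum_jb_ju_{\eta_j}$ lies in $L^2$ and is holomorphic, so it vanishes by Lemma \ref{lem:scalar}(i). Thus $b_0\,(u_{\eta_0}-\eta_0(\xi))=0$ on $U$, and \eqref{eq:xi} holds on $U$ by continuity. Since \eqref{eq:xi} determines $\xi$, the local definitions agree. By \eqref{eq:ueta}, we have $\db\xi=\alpha$.

It follows that $\Box\xi=\db^*\alpha=0$. From \eqref{eq:bochner} we get
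\begin{equation}\label{eq:sub}
\tfrac12\Delta|\xi|^2=|\nabla\xi|^2+|\xi|^2,
\end{equation}
where $\Delta=-\nabla^*\nabla$.

Next we show that $\xi$ is bounded. Fix $x\in X$. Choose $\eta_1,\dots,\eta_n\in\mcl{E}$ in turn, so that $|\eta_j(v_j)|\geq1/(2C)$ for some unit vector $v_j\in T_x$ annihilated by $\eta_1,\dots,\eta_{j-1}$. Then $|\eta_1\wedge\dots\wedge\eta_n|(x)\geq(2C)^{-n}$. In the uniform chart at $x$, the coefficients of the $\eta_j$ are uniformly bounded holomorphic functions. By the Cauchy estimates, the $\eta_j$ remain a uniformly nondegenerate coframe on a concentric ball $B$ whose radius does not depend on $x$. Consequently
\[ \int_B|\xi|^2\leq C'\sum_{j=1}^n\|u_{\eta_j}\|^2\leq C''\|\alpha\|^2. \]
In the chart, \eqref{eq:sub} makes $|\xi|^2$ a subsolution of a uniformly elliptic operator in divergence form. Moser's mean value inequality, in its $L^1$ form \cite[Theorem 4.1]{HL}, bounds $|\xi|(x)$ independently of $x$.

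Finally, the Omori--Yau maximum principle \cite{YauMax} applies, because $g$ is complete and its Ricci curvature is bounded below. It yields points $x_k$ with $|\xi|^2(x_k)\to\sup|\xi|^2$ and $\limsup\Delta|\xi|^2(x_k)\leq0$. By \eqref{eq:sub}, $\xi=0$. Hence $\alpha=0$.
\end{proof}

\section{Convex domains}\label{sec:convex}

Let $\Omega\subset\C^n$ be a convex domain containing no complex affine line. In this section we prove part (1) of Theorem \ref{thm:main}. All constants here depend only on $n$, and $\asymp$ means equality up to such constants. The affine normalization that we use goes back to Frankel \cite{Frankel}.

\subsection{Affine functions}

Let $\mcl{A}$ be the set of complex affine functions whose real part is positive on $\Omega$. For $x\in\Omega$ and $v\in\C^n$, put
\[ N_x(v):=\sup_{\ell\in\mcl{A}}\frac{|d\ell(v)|}{\re\ell(x)}=\sup\{|d\ell(v)|\mid\ell\in\mcl{A},\ \ell(x)=1\}. \]
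The two expressions agree because $\mcl{A}$ is preserved by adding imaginary constants and multiplying by positive ones. The supremum is finite because $\Omega$ is open. Since $\Omega$ is an intersection of open half-spaces, $N_x(v)<1$ implies $x+v\in\Omega$. As there are no complex lines in $\Omega$, it follows that $N_x$ is a norm. From $|\ell(y)-\ell(x)|\leq N_x(y-x)\re\ell(x)$ we get
\begin{equation}\label{eq:Ncompare}
\begin{aligned}
N_x&\leq\big(1+N_x(y-x)\big)N_y&&\text{for all }x,y\in\Omega,\\
N_y&\leq2N_x&&\text{if }N_x(y-x)\leq\tfrac12.
\end{aligned}
\end{equation}

For each $x$, choose $\ell^x_1,\dots,\ell^x_n\in\mcl{A}$, equal to $1$ at $x$, so that $|d\ell^x_1\wedge\dots\wedge d\ell^x_n|$ is at least half of its supremum over all such choices. By Cramer's rule, if $\ell\in\mcl{A}$ and $\ell(x)=1$, then $d\ell$ is a combination of the $d\ell^x_j$ with coefficients of modulus at most $2$. Therefore
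\begin{equation}\label{eq:xnorm}
n^{-1/2}|v|_x\leq N_x(v)\leq2n|v|_x,\qquad\text{where }|v|_x^2:=\sum_j|d\ell^x_j(v)|^2.
\end{equation}
The functions $1/(1+\ell^x_j)$ map $\Omega$ biholomorphically onto a bounded pseudoconvex domain, so the metric $g$ exists by \cite{MY}.

\subsection{The metric}

The first assertion of the next lemma is known \cite{Frankel}, and a version of the second for the Bergman metric is in \cite{Zimmer}. We give the short proofs, which also show that the constants are uniform.

\begin{lem}\label{lem:convex}
We have $|v|_{g(x)}\asymp N_x(v)$, and $g$ has uniform charts. It also has a bounded primitive, with constants depending only on $n$.
\end{lem}

\begin{proof}
In the coordinates $z_j=\ell^x_j-1$, Lemma \ref{lem:charts} applies with $\rho=1/(2n)$. Together with \eqref{eq:xnorm}, this proves the first assertion.

Let $\phi:=\log\det(g_{i\bar\jmath})$ in linear coordinates, so that the K\"ahler form is $i\partial\db\phi$. For $p\in\Omega$ and $0\leq t<1$, the homothety $x\mapsto x+t(p-x)$ maps $\Omega$ into itself. The Schwarz lemma for volume forms gives
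\[ (1-t)^{2n}e^{\phi(x+t(p-x))}\leq e^{\phi(x)}. \]
Differentiating at $t=0$, we find $d\phi_x(p-x)\leq2n$. Taking $p=x\pm v$ with $N_x(v)<1$ shows that $|d\phi_x(v)|\leq2nN_x(v)$ for all $v$. Thus $|d\phi|_g$ is bounded.
\end{proof}

\begin{prop}\label{prop:convex}
The K\"ahler--Einstein metric of $\Omega$ is nondegenerate.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:criterion} to $\mcl{E}:=\{d\ell/\ell\mid\ell\in\mcl{A}\}$. At $x$ we have $\sup_{\mcl{E}}|\eta(v)|=N_x(v)$, so (a) follows from Lemma \ref{lem:convex}. Given $\ell_0,\dots,\ell_n\in\mcl{A}$, there is a nontrivial relation $\sum_ja_j\,d\ell_j=0$ with constant coefficients. The functions
\[ b_j:=a_j\,\ell_j\prod_{k=0}^n(1+\ell_k)^{-1} \]
are holomorphic, satisfy $|b_j|\leq|a_j|$, and give $\sum_jb_j\,d\ell_j/\ell_j=0$. This is (b).
\end{proof}

\section{Convex domains of dimension two}\label{sec:two}

We keep the notation of Section \ref{sec:convex} and take $n=2$. The letters $c$ and $C$ now denote positive absolute constants. Our aim is the spectral gap in Theorem \ref{thm:main}. For this we must treat forms that are not closed. We will solve one scalar problem for each point of a net and patch the solutions together, so we need to know how many points of the net can influence a given point.

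Let $d$ be the distance of $g$. By \eqref{eq:Ncompare} and Lemma \ref{lem:convex}, the metric $g$ is uniformly equivalent to the constant metric $|\cdot|_x^2$ on the set $\{y\mid N_x(y-x)\leq\frac12\}$. Fix an absolute constant $r_0>0$ such that this set contains the $g$-ball of radius $4r_0$ about $x$. Let $\Lambda\subset\Omega$ be a maximal $r_0$-separated set, and let $B_x$ be the $g$-ball of radius $2r_0$ about $x\in\Lambda$. These balls cover $\Omega$, and each meets at most $C$ others. They carry a Lipschitz partition of unity $\{\chi_x\}$ with $|d\chi_x|\leq C$. Also,
\begin{equation}\label{eq:separated}
N_x(x'-x)\geq c_0\qquad\text{for distinct }x,x'\in\Lambda,
\end{equation}
where $c_0>0$ is absolute.

\subsection{Counting}

\begin{lem}\label{lem:count}
For $y\in\Omega$ and $R,m\geq1$, there are at most $CR^{10}m^2$ points $x\in\Lambda$ with $N_x(y-x)\leq R$ and $d(x,y)\leq m$.
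\end{lem}

\begin{proof}
Use the coordinates $z_j=\ell^y_j-1$, so that $y=0$ and $|\cdot|_y$ is the Euclidean norm $|\cdot|$. Let $\delta(x)$ be the Euclidean distance from $x$ to $\partial\Omega$. Then $\max_{|v|=1}N_x(v)=1/\delta(x)$. If $x$ is one of the points being counted, then $N_x(x)\leq R$, and \eqref{eq:Ncompare} gives
\[ c/R\leq\delta(x)\leq C(1+|x|). \]
The functions $\log\ell^y_j$ are uniformly Lipschitz for $g$, so $1+|x|\leq Ce^{Cm}$. We can therefore divide the points into at most $C(m+\log R)^2\leq CRm^2$ classes of the form
\[ a\leq1+|x|<2a,\qquad b\leq\delta(x)<2b. \]
It suffices to show that each class has at most $CR^9$ members. Within a class,
\begin{equation}\label{eq:Nupper}
N_x(\zeta x+w)\leq R|\zeta|+|w|/b\qquad\text{for }\zeta\in\C,\ w\in\C^2.
\end{equation}

Let $C_1$ be a large absolute constant. By \eqref{eq:separated} and \eqref{eq:Nupper}, the members of the class are $c_0b$-separated in the Euclidean ball of radius $2a$. If $a\leq C_1Rb$, there are at most $CR^4$ of them. So assume that $a>C_1Rb$. Since $b\geq c/R$, we then have $a\geq2$, and hence $|x|\geq a/2$.

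Put $\theta=c_1/R$, with $c_1$ a small absolute constant, and divide the class into at most $CR^4$ clusters of diameter at most $\theta a$. Fix a cluster. After a unitary change of coordinates, one of its members lies on the positive real axis of the first coordinate. Every member can then be written as $x=(s,st)$, with
\[ a/4\leq|s|\leq2a,\qquad|\arg s|\leq C\theta,\qquad|t|\leq C\theta. \]
If $x'=(s',s't')$ is a second member, then $|s'/s-1|\leq C\theta$ and
\begin{equation}\label{eq:xx}
x'=\frac{s'}{s}\,x+\big(0,s'(t'-t)\big).
\end{equation}
Now \eqref{eq:separated} and \eqref{eq:Nupper} give $c_0\leq Cc_1+2a|t'-t|/b$. For $c_1$ small, this means that
\begin{equation}\label{eq:tsep}
|t'-t|\geq c\,b/a.
\end{equation}

We next use a supporting half-space at a boundary point nearest to $x$. It gives $\ell\in\mcl{A}$ with $\re\ell(x)=\delta(x)<2b$, whose linear part $L(z)=L_1z_1+L_2z_2$ has norm one. Since $N_x(x)\leq R$,
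\[ |L(x)|\leq2Rb,\qquad\re\ell(0)\leq4Rb. \]
The first inequality says that $|L_1+L_2t|\leq8/C_1$. As $t$ is small, we get $|L_2|\geq\frac12$. Put $Z:=s'L_2(t'-t)$. Then $|Z|\geq a|t'-t|/8$, and \eqref{eq:xx} gives $|L(x')-Z|\leq CRb$. Since $N_{x'}(x')\leq R$, we also have
\[ |L(x')|\leq R\re\ell(x')=R\big(\re L(x')+\re\ell(0)\big). \]
Combining these estimates yields $|Z|\leq R\re Z+CR^2b$.

Suppose that $|t'-t|\geq C_2R^2b/a$, with $C_2$ a large absolute constant. Then $\re Z\geq|Z|/(2R)$. We may assume that $|\arg s'|\leq1/(4R)$, by our choice of $c_1$. It follows that the unit complex number $\nu_t:=L_2/|L_2|$ satisfies
\begin{equation}\label{eq:acute}
\re\big(\nu_t(t'-t)\big)\geq\frac{|t'-t|}{4R}.
\end{equation}
Let $S$ be a maximal $(C_2R^2b/a)$-separated subset of the values of $t$ in the cluster. For distinct $t,t'\in S$, add \eqref{eq:acute} to the same inequality with $t$ and $t'$ exchanged. The result is $|\nu_t-\nu_{t'}|\geq1/(2R)$. The $\nu_t$ lie on the unit circle, so $S$ has at most $CR$ elements. By \eqref{eq:tsep} and the maximality of $S$, the cluster has at most $CR^4\cdot CR$ members. Summing over the clusters gives the bound $CR^9$.
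\end{proof}

Let $\epsilon$ be the constant of Lemma \ref{lem:scalar}, which is absolute by Lemma \ref{lem:convex}. Define
\[ \kappa_x(y):=\big(1+N_x(y-x)\big)^{-12}e^{-2\epsilon d(x,y)}. \]
Group the points $x$ by the dyadic size of $1+N_x(y-x)$ and the integer part of $d(x,y)$. Lemma \ref{lem:count} then gives
\begin{equation}\label{eq:sum}
\sum_{x\in\Lambda}\kappa_x(y)\leq C\sum_{k\geq0}\sum_{m\geq1}2^{-12k}e^{-2\epsilon m}\,2^{10k}m^2\leq C\qquad\text{for all }y\in\Omega.
\end{equation}

\subsection{Estimates}

\begin{prop}\label{prop:gap}
Every smooth, compactly supported, $T$-valued $(0,1)$-form $\alpha$ on $\Omega$ satisfies
\[ \|\alpha\|\leq C\big(\|\db\alpha\|+\|\db^*\alpha\|\big). \]
Consequently \eqref{eq:gap} holds with an absolute constant $\gamma>0$.
\end{prop}

\begin{proof}
We regard $T$-valued forms as $\C^2$-valued forms. For $x\in\Lambda$, let $\|\varphi\|_x$ be the $L^2$ norm of $e^{-\epsilon d(x,\cdot)}\varphi$, where the values of $\varphi$ are measured by the fixed norm $|\cdot|_x$, while the form part and the volume are measured by $g$. Lemma \ref{lem:scalar} applies to this norm, one component at a time. Put
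\[ F_x:=(1+\ell^x_1)^{-7}(1+\ell^x_2)^{-7}. \]
Since $|1+\ell|\geq\max\{1,|\ell-1|\}$ when $\re\ell>0$, we have
\[ |F_x|\leq1,\qquad|F_x(y)|\leq C\big(1+N_x(y-x)\big)^{-7}. \]
Moreover $|F_x|\geq c$ on $B_x$. By \eqref{eq:Ncompare}, $|v|_x\leq C(1+N_x(y-x))|v|_{g(y)}$. Thus $\|F_x\varphi\|_x^2\leq C\int\kappa_x|\varphi|^2$, and \eqref{eq:sum} gives
\begin{equation}\label{eq:bessel}
\sum_{x\in\Lambda}\|F_x\varphi\|_x^2\leq C\|\varphi\|^2
\end{equation}
for every $T$-valued form $\varphi$.

Use Lemma \ref{lem:scalar}(ii) to write $F_x\alpha=\db u_x+r_x$. Because $\db(F_x\alpha)=F_x\db\alpha$, the lemma and \eqref{eq:bessel} show that
\begin{equation}\label{eq:ur}
\sum_x\|u_x\|_x^2\leq C\|\alpha\|^2,\qquad\sum_x\|r_x\|_x^2\leq C\|\db\alpha\|^2.
\end{equation}
Put $\xi_x:=u_x/F_x$ and $\xi:=\sum_x\chi_x\xi_x$. Then $\|\xi\|\leq C\|\alpha\|$.

Suppose that $B_x$ meets $B_{x'}$. Then the norms $\|\cdot\|_x$ and $\|\cdot\|_{x'}$ are uniformly equivalent. The function $v:=F_{x'}u_x-F_xu_{x'}$ has finite norm, and $\db v=F_xr_{x'}-F_{x'}r_x$. Lemma \ref{lem:scalar}(i) therefore gives
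\begin{equation}\label{eq:overlap}
\int_{B_x\cap B_{x'}}|\xi_x-\xi_{x'}|^2\leq C\|v\|_x^2\leq C\big(\|r_x\|_x^2+\|r_{x'}\|_{x'}^2\big).
\end{equation}
Since $\sum_x\db\chi_x=0$, on each ball $B_{x'}$ we have
\[ \alpha-\db\xi=\sum_x\chi_x\frac{r_x}{F_x}-\sum_x\db\chi_x\otimes(\xi_x-\xi_{x'}). \]
Integrate over $B_{x'}$ and sum over $x'$. By \eqref{eq:ur} and \eqref{eq:overlap}, we obtain $\|\alpha-\db\xi\|\leq C\|\db\alpha\|$. Hence
\[ \|\alpha\|^2=(\db^*\alpha,\xi)+(\alpha,\alpha-\db\xi)\leq C\|\alpha\|\big(\|\db^*\alpha\|+\|\db\alpha\|\big). \]
This is the first assertion, and the second follows from \eqref{eq:koiso}.
\end{proof}

\section{Teichm\"uller spaces}\label{sec:teich}

Let $\Gamma$ be a torsion-free Fuchsian group of finite coarea, acting on the upper and lower half-planes $\HH^+$ and $\HH^-$. Let $\mcl{T}$ be its Teichm\"uller space, and assume that $n=\dim\mcl{T}\geq2$. In this section we prove part (2) of Theorem \ref{thm:main}. The standard facts that we use can be found in \cite{Ahlfors,GL}.

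\subsection{Construction}

A point of $\mcl{T}$ is represented by a quasiconformal map $w$ of $\hat\C$ that is conformal on $\HH^-$ and has $\Gamma$-invariant Beltrami coefficient. The Bers embedding sends this point to the Schwarzian derivative $q$ of $w|_{\HH^-}$. It realizes $\mcl{T}$ as a bounded, simply connected, pseudoconvex domain in a space $Q\cong\C^n$ of quadratic differentials.

Any point of $\mcl{T}$ can be taken as the origin of a Bers embedding. By the theorems of Nehari and Ahlfors--Weill, the image lies between two concentric norm balls whose radii have ratio $3$. Every norm on $\C^n$ is within a factor $\sqrt n$ of a Hermitian one, so Lemma \ref{lem:charts} gives uniform charts. It also shows that $g$ is uniformly equivalent to the Kobayashi metric, which is the Teichm\"uller metric; this equivalence is due to \cite{LSY,Yeung}. McMullen constructed a K\"ahler metric on $\mcl{T}$ that is uniformly equivalent to the Teichm\"uller metric and whose K\"ahler form is the differential of a bounded form \cite{McMullen}. Hence $g$ has a bounded primitive.

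For a quadruple $a$ of distinct points of $\HH^-$, let
\[ \lambda_a:\mcl{T}\longrightarrow\C\setminus\{0,1\} \]
be the holomorphic function given by the cross-ratio of $w(a_1),\dots,w(a_4)$. Since $\mcl{T}$ is simply connected, we can choose a branch of
\[ \eta_a:=\frac{d\lambda_a}{\big(\lambda_a(\lambda_a-1)\big)^{2/3}}. \]
Let $\mcl{E}$ be the set of these forms.

\begin{lem}\label{lem:teich-b}
The set $\mcl{E}$ satisfies condition \textup{(b)} of Proposition \ref{prop:criterion}, and the upper bound in condition \textup{(a)}.
\end{lem}

\begin{proof}
The density $|\lambda(\lambda-1)|^{-2/3}|d\lambda|$ has a singularity of order $2/3<1$ at each of $0,1,\infty$. It is therefore bounded by a multiple of the hyperbolic metric of $\C\setminus\{0,1\}$. The upper bound follows from the Schwarz lemma.

For $q\in Q$, let $y_1,y_2$ be the solutions of $y''+\frac12qy=0$ on $\HH^-$ with fixed independent initial data at $-i$. Their values at any point are entire functions of $q$. When $q\in\mcl{T}$, the map $w|_{\HH^-}$ equals $y_1/y_2$ up to a M\"obius transformation. Thus $\lambda_a=G/H$, where $G$ and $H$ are entire functions on $Q$, each a product of two determinants $y_1(a_j)y_2(a_k)-y_1(a_k)y_2(a_j)$. None of $G$, $H$, $G-H$ vanishes on $\mcl{T}$. For a suitable branch,
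\[ \big(GH(G-H)\big)^{2/3}\,\eta_a=H\,dG-G\,dH. \]
The coefficient on the left is bounded, holomorphic and nowhere zero on $\mcl{T}$, and the right side is an entire one-form. Any $n+1$ entire one-forms on $\C^n$ satisfy a nontrivial relation with entire coefficients, by linear algebra over an integral domain. Entire functions are bounded on $\mcl{T}$, so (b) follows.
\end{proof}

\subsection{Estimates}

It remains to prove the lower bound in (a). This is a variant of the comparison between cross-ratio norms and Teichm\"uller norms studied by Earle, Gardiner, and Lakic \cite{EGL}. We prove it by compactness, using two classical facts. For distinct $b_1,b_2,b_3\in\C$, put
\[ \varphi_b(z):=\frac{1}{(z-b_1)(z-b_2)(z-b_3)}. \]
First, under an infinitesimal quasiconformal deformation with Beltrami coefficient $\nu$, the cross-ratio $\lambda=(b_3-b_1)/(b_2-b_1)$ of $b_1,b_2,b_3,\infty$ has derivative
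\begin{equation}\label{eq:variation}
\dot\lambda=-\frac{\lambda(\lambda-1)(b_2-b_1)}{\pi}\int_\C\nu\,\varphi_b\,dA.
\end{equation}
Second, let $E\subset\hat\C$ be an infinite closed set containing $\infty$. By Bers's approximation theorem \cite{Bers}, the functions $\varphi_b$ with $b_1,b_2,b_3\in E$ span a dense subspace of the integrable holomorphic functions on $\hat\C\setminus E$.

\begin{lem}\label{lem:teich-a}
There is $c>0$ such that $\sup_a|\eta_a(v)|\geq c|v|$ for every tangent vector $v$ of $\mcl{T}$.
\end{lem}

\begin{proof}
Suppose not. Then there are unit vectors $v_k$, at points represented by maps $w_k$, with $\sup_a|\eta_a(v_k)|\to0$. Represent $v_k$ by a harmonic Beltrami differential, lift it to $D_k:=w_k(\HH^+)$, and extend it by zero to $E_k:=\hat\C\setminus D_k$. Call the result $\nu_k$. Its supremum is at least the Teichm\"uller norm of $v_k$. After multiplying $v_k$ by bounded factors, we may therefore assume that $\sup|\nu_k|=1$.

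Compose $w_k$ with a M\"obius transformation so that
\[ |\nu_k(0)|\geq\tfrac12,\qquad\D\subset D_k,\qquad1,\infty\in\partial D_k, \]
where $\D$ is the unit disc. Let $f_k:\D\to D_k$ be a Riemann map fixing $0$. That $\nu_k$ is harmonic means that $f_k^*\nu_k=(1-|\zeta|^2)^2\,\overline{\psi_k}$, with $\psi_k$ holomorphic. By the theorems of Koebe and Montel, we may pass to a subsequence along which $f_k\to f$ and $\psi_k\to\psi$ locally uniformly, with $f$ univalent and $\psi(0)\neq0$. We may also assume that $\nu_k\to\nu$ in the weak-$*$ topology of $L^\infty(\C)$, and that $E_k\to E$ in the Hausdorff metric of $\hat\C$. The set $E$ is connected and contains $1$ and $\infty$. By Carath\'eodory's kernel theorem, $D:=f(\D)$ is a component of $\hat\C\setminus E$. On it we have $f^*\nu=(1-|\zeta|^2)^2\,\overline\psi$.

Let $b_1,b_2,b_3$ be distinct finite points of $E$, and approximate them by triples $b^k$ in $E_k$. The set $E_k$ is the closure of $w_k(\HH^-)$, and the derivative of a cross-ratio depends continuously on the four points. Hence the bound $\sup_a|\eta_a(v_k)|$ applies also to the quadruples $(b^k,\infty)$. Their cross-ratios converge in $\C\setminus\{0,1\}$, so \eqref{eq:variation} gives $\int\nu_k\varphi_{b^k}\,dA\to0$. Since $\varphi_{b^k}\to\varphi_b$ in $L^1(\C)$, we conclude that
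\begin{equation}\label{eq:orth}
\int_\C\nu\,\varphi_b\,dA=0\qquad\text{for all distinct }b_1,b_2,b_3\in E\cap\C.
\end{equation}

Fix $b_1,b_2$ and consider the potential
\[ V(z):=-\frac{(z-b_1)(z-b_2)}{\pi}\int_\C\nu\,\varphi_{(b_1,b_2,z)}\,dA. \]
It belongs to $W^{1,2}_{\mathrm{loc}}$ and satisfies $\partial V/\partial\bar z=\nu$. By \eqref{eq:orth} it vanishes on $E\cap\C$, so $\nu=0$ almost everywhere on $E$. Now \eqref{eq:orth} and Bers's theorem show that $\nu$ annihilates every integrable holomorphic function on $\hat\C\setminus E$. Take the function that equals $((f^{-1})')^2$ on $D$ and vanishes on the other components. We get
\[ 0=\int_\D(1-|\zeta|^2)^2\,\overline{\psi(\zeta)}\,dA=\frac\pi3\,\overline{\psi(0)}, \]
which is a contradiction.
\end{proof}

Lemmas \ref{lem:teich-b} and \ref{lem:teich-a} show that Proposition \ref{prop:criterion} applies to $\mcl{T}$. With Propositions \ref{prop:convex} and \ref{prop:gap}, this completes the proof of Theorem \ref{thm:main}.

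\section{Strictly pseudoconvex examples}\label{sec:examples}

Let $\Omega$ be a smoothly bounded, relatively compact, strictly pseudoconvex domain in a K\"ahler manifold $(Y,g_Y)$, with positive defining function $\rho$. If the canonical bundle is positive near $\overline\Omega$, then $\Omega$ has a complete K\"ahler--Einstein metric $g$, and
\begin{equation}\label{eq:model}
g\asymp\frac{g_Y}{\rho}+\frac{|\partial\rho|^2}{\rho^2};
\end{equation}
see \cite[Theorem 4.4]{CY} and \cite[Theorem 3.1]{vanCoevering}. In this section the constants depend on $\Omega$. We give one class of examples where the criterion applies and one where its conclusion fails.

\begin{ex}
Suppose that $Y$ is Stein. Then $g$ is nondegenerate for every $n\geq2$.

Indeed, near the boundary, polydiscs of size comparable to $\rho$ in the complex normal direction and $\sqrt\rho$ in the others provide uniform charts. We may take $-\rho$ strictly plurisubharmonic on $\overline\Omega$. Then $-i\partial\db\log\rho$ is a K\"ahler form that also satisfies \eqref{eq:model}, and $d\log\rho$ is bounded. So $g$ has a bounded primitive.

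By Forn{\ae}ss's theorem \cite{Fornaess}, there are a holomorphic embedding $\Phi$ of a neighborhood of $\overline\Omega$ into some $\C^N$ and a bounded strongly convex domain $\Omega'$ with $C^2$ boundary, such that $\Omega=\Phi^{-1}(\Omega')$ and $\Phi$ is transverse to $\partial\Omega'$. By Taylor's formula, the squares of the norms $N_x$ of $\Omega'$ satisfy the analogue of \eqref{eq:model}. Hence the pullbacks by $\Phi$ of the forms $d\ell/\ell$ on $\Omega'$ satisfy (a). For (b), choose $n$ holomorphic vector fields on $Y$ that are independent at some point of $\Omega$. Given $n+1$ of the forms $\Phi^*d\ell$, some nontrivial combination of them, with coefficients holomorphic near $\overline\Omega$, annihilates these fields. That combination vanishes on an open set, hence on $\Omega$. Multiplying each coefficient by the corresponding function $\ell\circ\Phi$ gives the required relation.
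\end{ex}

The degenerate examples come from deformations that are trivial away from an exceptional curve. Deformations of this kind were studied by Burns and Wahl \cite{BW} for $(-2)$-curves. Such curves are excluded when the canonical bundle is positive, and we use cuspidal curves in their place.

\begin{proof}[Proof of Proposition \ref{prop:degenerate}]
Let $p(z)$ be a polynomial with $k$ distinct roots, all simple. The affine surface
\[ V:=\{x^2+y^3+p(z)^7=0\}\subset\C^3 \]
has $k$ singular points, each isomorphic to $x^2+y^3+z^7=0$. Let $\pi:Y\to V$ be the minimal resolution. The exceptional set over each singular point is a rational curve $E_j$ with one ordinary cusp and $E_j^2=-1$ \cite{Laufer}. By adjunction $K_Y\cdot E_j=1$. So $K_Y$ is relatively ample over the affine variety $V$, hence ample, and hence positive. Take a large ball in $\C^3$ whose boundary is transverse to $V$. Let $\Omega$ be the component of its preimage in $Y$ that contains $E:=\sum_jE_j$. Then $\Omega$ is strictly pseudoconvex and has a complete K\"ahler--Einstein metric satisfying \eqref{eq:model}.

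We first find a nonzero section of $T(E)|_{E_j}$. The bundle $\mcl{O}(-E)|_{E_j}$ has degree one on a curve of arithmetic genus one. By Riemann--Roch it has a nonzero section. That section vanishes at a single point $p_j$, which is smooth because a function vanishing at the cusp has order at least two there. Thus $\mcl{O}(E)|_{E_j}\cong\mcl{O}_{E_j}(-p_j)$. Choose a coordinate $t$ on the normalization with the cusp at $t=0$ and $p_j$ at $t=\infty$. The vector field $t\,\partial_t$ preserves the local ring $\C\{t^2,t^3\}$ of the cusp, so it defines a section of $T|_{E_j}$. It vanishes at $p_j$, and so gives the required section. Therefore $H^0(E,T(E)|_E)$ has complex dimension at least $k$.

Let $s$ belong to this space. Lift $s$ to holomorphic sections $s_i$ of $T(E)$ on finitely many open sets covering $E$. Choose smooth functions $\chi_i$, compactly supported in these sets, with $\sum_i\chi_i=1$ near $E$. Put $\sigma:=\sum_i\chi_is_i$. The differences $s_i-s_{i'}$ have no poles, so
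\[ \alpha:=\sum_i\db\chi_i\otimes s_i \]
is a smooth, closed, compactly supported $T$-valued $(0,1)$-form. We can choose the lifts linearly in $s$, and we obtain a linear map $s\mapsto[\alpha]\in H^{0,1}_{(2)}(\Omega,T)$.

We claim that this map is injective. Suppose that $\alpha=\db\xi$ with $\xi\in L^2$. Then $\xi$ is smooth, and it is holomorphic near $\partial\Omega$. By \eqref{eq:model},
\[ \int_\Omega|\xi|_{g_Y}^2\,\rho^{-4}\,dV_{g_Y}<\infty. \]
Hence $\delta^{-1}\int_{\{\rho<\delta\}}|\xi|_{g_Y}\,dV_{g_Y}\to0$ as $\delta\to0$. Cutting off at distance $\delta$ from the boundary, we see that the extension of $\xi$ by zero is holomorphic across $\partial\Omega$. So $\xi$ vanishes near $\partial\Omega$. Then $\sigma-\xi$ is a holomorphic section of $T(E)$ that vanishes near the boundary, and therefore everywhere. This means that $\sigma$ has no pole, that is, $s=0$.

Thus $\mcl{H}$ has complex dimension at least $k$, and the proposition follows from \eqref{eq:kernel}.
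\end{proof}

\end{document}
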